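\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{tikz}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\encyc}{\mathcal{E}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sv}{\mathbf{s}}

\begin{document}

\title{A converse to Monsky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a square of area $\sigma$ is dissected into triangles, Monsky's $2$-adic argument shows that $\sigma/2$ satisfies a monic homogeneous equation over the areas of the triangles. We prove that this is the only restriction, provided each area is used often enough. For any positive real numbers $a_1,\dots,a_k$ and all sufficiently large $n_1,\dots,n_k$, a square can be cut into $n_i$ triangles of area $a_i$ for each $i$ if and only if $\frac12\sum n_ia_i$ is integral over the $a_i$. We deduce an exact criterion for a square to have a dissection with all areas in a given additive subgroup of $\R$. We also determine which polynomials divide an area relation of Abrams and Pommersheim after its variables are identified in groups of odd size, and we prove a converse to Mead's theorem on cubes. All of these results come from a single family of triangulations made of nested quadrilaterals.
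\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Which areas fit in a square?}
Take positive real numbers $a_1,\dots,a_k$ and positive integers $n_1,\dots,n_k$, and try to cut a square of area $\sigma=\sum n_ia_i$ into $n_1$ triangles of area $a_1$, $n_2$ triangles of area $a_2$, and so on. If every $n_i$ is even, we can use parallel strips, each halved by a diagonal. If $k=1$ and $n_1$ is odd, the task is impossible, by Monsky's theorem \cite{monsky}. In other cases the answer depends on the arithmetic of the $a_i$.

\begin{example}\label{ex:golden}
Figure \ref{fig:golden} shows a square cut into three triangles of area $1$ and one of area $\sqrt5$. Both multiplicities are odd. There is no dissection of a square into triangles of areas $1$ and $\sqrt3$ in which either multiplicity is odd, and the same holds for $1$ and $\pi$.

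\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=3]
\draw (0,0) rectangle (1,1);
\draw (0,1) -- (.382,0) -- (1,.618) -- cycle;
\node at (.12,.3) {$1$};
\node at (.8,.2) {$1$};
\node at (.72,.87) {$1$};
\node at (.46,.54) {$\sqrt5$};
\end{tikzpicture}
\caption{A square of area $3+\sqrt5$. Two of its sides are divided in the golden ratio.}
\label{fig:golden}
\end{figure}
\end{example}

The relevant difference is that $(3+\sqrt5)/2$ is an algebraic integer. In general, say that a number $u$ is \emph{integral over} $a=(a_1,\dots,a_k)$ if it satisfies an equation
\begin{equation}\label{eq:integral}
u^e+f_1(a)\,u^{e-1}+\dots+f_e(a)=0,
\end{equation}
where $e\ge1$ and each $f_j$ is a homogeneous integer polynomial of degree $j$. Monsky's proof shows that, for every extension to $\R$ of the $2$-adic absolute value, some triangle of the dissection has $|a_i|\ge|\sigma/2|$. This amounts to saying that $\sigma/2$ is integral over $a$, a point of view developed by Abrams and Pommersheim \cite{AP-integral}.

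Monsky's method has since produced obstructions for cubes \cite{mead}, for trapezoids and other polygons \cite{HS,KS}, and recently for all balanced polygons \cite{krachun}. Less is known about when the absence of an obstruction guarantees a dissection. The closest result of this kind that we know is due to Jepsen and Monsky \cite{JM}. It concerns a trapezoid whose parallel sides have ratio $t$, where $t$ is algebraic of degree $2$ or $3$ and all its conjugates have positive real part. For large $n$, such a trapezoid can be cut into $n$ triangles of equal area exactly when $n/(1+t)$ is an algebraic integer.

For the square, Abrams and Pommersheim \cite{AP-encyc} pose the problem of deciding which lists of areas occur. They show that the areas in any dissection into $l$ triangles satisfy one of finitely many polynomials, and they compute these polynomials for $l\le4$.

\subsection{The converse}
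Our main result solves this problem whenever each area on the list is repeated sufficiently often.

\begin{mainthm}[See Theorem \ref{thm:trapezoid}]\label{main:square}
Let $a_1,\dots,a_k$ be positive real numbers. There is an $N$ such that for all integers $n_1,\dots,n_k\ge N$, with $\sigma=\sum n_ia_i$, the following are equivalent.
\begin{enumerate}
\item A square of area $\sigma$ has a dissection with exactly $n_i$ triangles of area $a_i$ for each $i$.
\item The number $\sigma/2$ is integral over $(a_1,\dots,a_k)$.
\item $|\sigma/2|\le\max_i|a_i|$ for every absolute value on $\R$ extending the $2$-adic one.
\end{enumerate}
\end{mainthm}

The new implication is (2)$\Rightarrow$(1). The $a_i$ may be algebraic of any degree, or transcendental, with arbitrary relations among them. No condition on their conjugates is needed.

\begin{example}\label{ex:integers}
If $a_1=1$ and all the $a_i$ are algebraic integers, then (2) says that $\sigma/2$ is an algebraic integer. So for every real algebraic integer $\xi>1/2$, a square can be cut into an odd number of triangles of area $1$ and an odd number of area $2\xi-1$.
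\end{example}

If we only specify the additive group in which the areas must lie, no largeness hypothesis is needed.

\begin{mainthm}[See Theorem \ref{thm:group}]\label{main:group}
Let $M$ be an additive subgroup of $\R$. A square of area $\sigma$ can be dissected into triangles with areas in $M$ if and only if $\sigma\in M$ and $\sigma/2$ is integral over some finite tuple of elements of $M$.
\end{mainthm}

\subsection{Consequences for the area encyclopedia}
The finite list of polynomials in $l$ variables mentioned above is denoted $\encyc_l$, and the union $\encyc$ of these lists is called the \emph{area encyclopedia} \cite{AP-encyc}. Every entry is congruent mod $2$ to a power of the sum of its variables \cite{AP-general}, but no description of the entries is known in general.

There is a complete description once we allow variables to be set equal to one another. An \emph{odd identification} of a polynomial is obtained by substituting one of $X_1,\dots,X_k$ for each of its variables, using each $X_i$ an odd number of times. Write $\Sigma=X_1+\dots+X_k$.

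\begin{mainthm}[See Theorem \ref{thm:relations}]\label{main:relations}
An irreducible homogeneous polynomial $q\in\Z[X_1,\dots,X_k]$ of degree $e\ge1$ divides an odd identification of an entry of $\encyc$ if and only if
\[
q=\Sigma^e+2f_1\Sigma^{e-1}+4f_2\Sigma^{e-2}+\dots+2^ef_e
\]
for some homogeneous integer polynomials $f_j$ of degree $j$.
\end{mainthm}

It follows that every irreducible projective hypersurface over $\Q$ occurs in this way after a linear change of coordinates (Corollary \ref{cor:universal}). Abrams and Pommersheim also ask whether every positive zero of an entry of $\encyc$ comes from a dissection \cite[Question 1]{AP-encyc}. The answer is yes when each coordinate is repeated sufficiently often (Corollary \ref{cor:question}).

\subsection{Trapezoids and cubes}
Mead \cite{mead} proved that if a $d$-dimensional cube is cut into simplices of equal volume, then the number of simplices is divisible by $d!$. His obstruction is also the only one.

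\begin{mainthm}[See Theorems \ref{thm:trapezoid} and \ref{thm:cube}]\label{main:cube}
Let $P$ be a $d$-dimensional cube and put $D=d!$, or let $P$ be a trapezoid whose parallel sides are in the ratio $\alpha:\beta$, with $\alpha,\beta$ coprime positive integers, and put $D=\alpha+\beta$. Fix positive real numbers $a_1,\dots,a_k$. For all sufficiently large $n_1,\dots,n_k$, the copy of $P$ with volume $\sigma=\sum n_ia_i$ has a dissection with $n_i$ simplices of volume $a_i$ for each $i$ if and only if $\sigma/D$ is integral over $(a_1,\dots,a_k)$.
\end{mainthm}

\subsection{Turning an equation into a dissection}
We start with a quadrilateral that is easy to dissect and surround it with layers of eight triangles each. In each layer one vertex is slid sideways. The outer boundary has the required shape when the slides add up to the right amount, and this is a single equation. The effect of a slide is weighted by the earlier layers, so a suitable sequence of layers evaluates a polynomial in the ratios $a_i/\sigma$.

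Only certain polynomials can be evaluated, because the weights are close to being perfect squares. A lemma from commutative algebra shows that an equation \eqref{eq:integral} can always be rewritten using these polynomials. Finally, one parameter of the construction enlarges all the triangles without affecting the slides, and we use it to make every area a positive integer combination of the $a_i$.

The paper has two parts. Part 1 carries out this construction, and Part 2 derives the four main theorems from it. The algebraic lemma is proved in the appendix.

\part{Building dissections}

The goal of this part is Theorem \ref{thm:realization}, which converts an integral equation into a triangulation with prescribed areas. We work with trapezoids of rational ratio throughout. This is no harder than the case of the square, and it is needed for cubes.

\section{Background}

A \emph{dissection} of a polytope is a finite family of full-dimensional simplices with disjoint interiors whose union is the polytope. We write $n\cdot a=\sum n_ia_i$. The $a_i$ need not be distinct; we regard them as labels for the simplices.

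\begin{defn}[Realizing]
Let $a\in\R_{>0}^k$ and $n\in\Z_{>0}^k$. A polytope $P$ \emph{realizes} $(n;a)$ if a copy of $P$ with volume $n\cdot a$ has a dissection with exactly $n_i$ simplices of volume $a_i$ for each $i$.
\end{defn}

This depends only on the affine type of $P$. In particular, all parallelograms behave like the square, and all trapezoids with a given ratio of parallel sides behave alike. By subdividing one edge, a simplex of volume $c\cdot a$ with $c\in\Z^k_{\ge0}$ can be cut into $c_i$ simplices of volume $a_i$ for each $i$.

\begin{defn}[Monic form]
A \emph{monic form} is a homogeneous polynomial $F\in\Z[Y,X_1,\dots,X_k]$ of some degree $e\ge1$ in which $Y^e$ has coefficient $1$.
\end{defn}

Thus $u$ is integral over $a$ when $F(u,a)=0$ for some monic form $F$. If $\ell$ is an integer linear form in $X=(X_1,\dots,X_k)$, then $F(Y-\ell,X)$ is again monic. Multiplying each $f_j$ in \eqref{eq:integral} by $c^j$ gives an equation for $cu$. Hence:
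\begin{equation}\label{eq:shift}
\text{if $u$ is integral over $a$, so is $cu+\ell(a)$ for every $c\in\Z$.}
\end{equation}
In particular, whether $(n\cdot a)/D$ is integral over $a$ depends only on $n$ modulo $D$.

The following is a standard valuative criterion, in the form we need.

\begin{lem}\label{lem:valuative}
Let $u=(n\cdot a)/D$ be a nonzero real number. Then $u$ is integral over $a$ if and only if $|u|\le\max_i|a_i|$ for every absolute value on $\R$ that extends the $p$-adic one for some prime $p$ dividing $D$.
\end{lem}

\begin{proof}
If $|u|>|a_i|$ for all $i$, then $u^e$ is strictly larger than every other term of \eqref{eq:integral}, so no such equation holds.

Conversely, put $x_i=a_i/u$ and $R=\Z[x_1,\dots,x_k]\subset\R$. If the $x_i$ generate the unit ideal, then $1$ is an integer polynomial in the $x_i$ with no constant term. Clearing denominators gives \eqref{eq:integral}. Otherwise the $x_i$ lie in a maximal ideal $\mathfrak m$. It contains $D=\sum n_ix_i$, and so it contains a prime $p$ dividing $D$. The Noetherian local domain $R_{\mathfrak m}$ is dominated by a discrete valuation ring of its fraction field \cite[Exercise II.4.11]{hartshorne}. Normalize the resulting absolute value so that $|p|=1/p$, and extend it to $\R$. Then $|a_i|<|u|$ for all $i$.
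\end{proof}

We can now state the known half of our theorems.

\begin{thm}[The obstruction \cite{monsky,mead,AP-integral}]\label{thm:obstruction}
Let $P$ and $D$ be as in Main Theorem \ref{main:cube}. If $P$ realizes $(n;a)$, then $(n\cdot a)/D$ is integral over $a$.
\end{thm}

Here is how this follows from the sources. Fix an absolute value as in Lemma \ref{lem:valuative}. Mead's proof \cite{mead}, which for $d=2$ is Monsky's, shows that every dissection of the unit $d$-cube contains a simplex whose volume $w$ satisfies $|w|\ge|1/d!|$. This is the required inequality for cubes.

For trapezoids, it is proved in \cite{AP-integral} that the area of a triangle cut off by a diagonal is integral, in the usual sense, over the ring generated by the areas in any dissection. Rescale so that an $a_i$ of largest absolute value equals $1$, and put $u=(n\cdot a)/D$. A diagonal cuts the trapezoid into triangles of areas $\alpha u$ and $\beta u$, so $|\alpha u|\le1$ and $|\beta u|\le 1$. Since $\alpha$ and $\beta$ are coprime, $|u|\le1$.

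\section{Nested quadrilaterals}\label{sec:nested}

For the rest of Part 1, fix coprime positive integers $\alpha,\beta$ and put $D=\alpha+\beta$. The square corresponds to $\alpha=\beta=1$.

\begin{defn}[Nest]
The \emph{nest} $N_J$ is the triangulated disk with vertices $\pp_j,\qq_j,\rr_j,\sv_j$ for $0\le j\le J$ and boundary $\pp_0\qq_0\rr_0\sv_0$ shown in Figure \ref{fig:nest}. It consists of $J$ \emph{layers} of eight triangles and a \emph{core} of two triangles, all listed in Lemma \ref{lem:areas}.
\end{defn}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (p0) at (-4,0);   \coordinate (r0) at (5,0);
\coordinate (q0) at (0,-2.4); \coordinate (s0) at (1,2.4);
\coordinate (p1) at (-2.6,0); \coordinate (r1) at (3.25,0);
\coordinate (q1) at (0,-1.5); \coordinate (s1) at (.3,1.5);
\coordinate (p2) at (-1.2,0); \coordinate (r2) at (1.5,0);
\coordinate (q2) at (0,-.7);  \coordinate (s2) at (0,.7);
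\fill[gray!20] (p2)--(q2)--(r2)--(s2)--cycle;
\draw[thick] (p0)--(q0)--(r0)--(s0)--cycle;
\draw[thick] (p1)--(q1)--(r1)--(s1)--cycle;
\draw[thick] (p2)--(q2)--(r2)--(s2)--cycle;
\draw (p1)--(q0)--(r1)--(s0)--cycle;
\draw (p2)--(q1)--(r2)--(s1)--cycle;
\draw (p0)--(p2);
\draw (r0)--(r2);
\draw (s0)--(s1)--(s2)--(q0);
\foreach \x in {p0,q0,r0,s0,p1,q1,r1,s1,p2,q2,r2,s2} \fill (\x) circle (1.3pt);
\node[left] at (p0) {$\pp_0$};
\node[below] at (q0) {$\qq_0$};
\node[right] at (r0) {$\rr_0$};
\node[above] at (s0) {$\sv_0$};
\node[above left] at (p1) {\scriptsize$\pp_1$};
\node[above right] at (r1) {\scriptsize$\rr_1$};
\node[above left] at (p2) {\scriptsize$\pp_2$};
\node[above right] at (r2) {\scriptsize$\rr_2$};
\end{tikzpicture}
\caption{The nest $N_2$, with its core shaded. The $\pp_j$ and $\rr_j$ lie on the horizontal axis and the $\qq_j$ on the vertical axis. Only the $\sv_j$ slide.}
\label{fig:nest}
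\end{figure}

A \emph{drawing} of a triangulation is a map from its vertices to $\C^2$. The area of a triangle in a drawing is the usual signed determinant. We will use drawings of $N_J$ that depend on the following data:
\begin{itemize}
\item nonzero numbers $v_0,w_1,v_1,\dots,w_J,v_J$, which control the sizes of the layers;
\item numbers $\mu_1,\dots,\mu_J$, called the \emph{slides};
\item a positive integer $m$, from which we form $g=\beta m$ and $g'=\alpha m+1$.
\end{itemize}
Define
\[
h_0=1,\qquad h_j=h_{j-1}\frac{v_j}{w_j},\qquad L_j=\frac{v_j}{h_j},\qquad
\theta_j=\sum_{i>j}\frac{\mu_i}{h_{i-1}h_i},
\]
and place the vertices at
\[
\pp_j=(-gL_j,0),\quad \qq_j=(0,-2\beta h_j),\quad
\rr_j=(g'L_j,0),\quad \sv_j=(\theta_jh_j,\,2\alpha h_j).
\]
The coordinates are complicated functions of the data, but the areas are linear.

\begin{lem}[Areas in a nest]\label{lem:areas}
The triangles of layer $j$, for $1\le j\le J$, have the following areas.
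\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll@{\qquad}ll}
\pp_{j-1}\pp_j\sv_{j-1}: & \alpha g\,(v_{j-1}-w_j) &
\pp_j\sv_j\sv_{j-1}: & \alpha g\,(w_j-v_j)-\alpha\mu_j\\
\rr_j\rr_{j-1}\sv_{j-1}: & \alpha g'(v_{j-1}-w_j) &
\rr_j\sv_{j-1}\sv_j: & \alpha g'(w_j-v_j)+\alpha\mu_j\\
\pp_j\pp_{j-1}\qq_{j-1}: & \beta g\,(v_{j-1}-w_j) &
\pp_j\qq_{j-1}\qq_j: & \beta g\,(w_j-v_j)\\
\rr_{j-1}\rr_j\qq_{j-1}: & \beta g'(v_{j-1}-w_j) &
\rr_j\qq_j\qq_{j-1}: & \beta g'(w_j-v_j)
\end{array}
\]
The core triangles $\pp_J\qq_J\sv_J$ and $\rr_J\sv_J\qq_J$ have areas $Dgv_J$ and $Dg'v_J$. The sum of all the areas is $D(Dm+1)v_0$. If the \emph{closing equation}
\begin{equation}\label{eq:closing}
\sum_{j=1}^J\frac{\mu_j}{h_{j-1}h_j}=v_0
\end{equation}
holds, then $\qq_0-\pp_0=\beta\,(mv_0,-2)$ and $\rr_0-\sv_0=\alpha\,(mv_0,-2)$.
\end{lem}

\begin{proof}
The definitions give
\[
L_jh_j=v_j,\qquad L_jh_{j-1}=w_j,\qquad h_{j-1}h_j(\theta_{j-1}-\theta_j)=\mu_j.
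\]
Each triangle in the left column has a base on the horizontal axis, and its area is read off from base and height. The triangle $\pp_j\sv_j\sv_{j-1}$ has area
\[
\alpha\bigl[(gL_j+\theta_jh_j)h_{j-1}-(gL_j+\theta_{j-1}h_{j-1})h_j\bigr]
=\alpha\bigl[g(w_j-v_j)-\mu_j\bigr],
\]
and $\rr_j\sv_{j-1}\sv_j$ has area
\[
\alpha\bigl[(\theta_{j-1}h_{j-1}-g'L_j)h_j-(\theta_jh_j-g'L_j)h_{j-1}\bigr]
=\alpha\bigl[g'(w_j-v_j)+\mu_j\bigr].
\]
The remaining triangles have a base on the vertical axis; for the core this is because $\theta_J=0$. The total telescopes to $D(g+g')v_0$, and $g+g'=Dm+1$. Finally, \eqref{eq:closing} says that $\theta_0=v_0$. Since $h_0=1$ and $L_0=v_0$, the last assertion follows.
\end{proof}

Notice that $m$ does not appear in the closing equation. This is what will let us make the areas positive at the end.

\begin{lem}[Positive nests]\label{lem:positive}
Suppose that the data are real, that the $v_j$ and $w_j$ are positive, that \eqref{eq:closing} holds, and that all the areas in Lemma \ref{lem:areas} are positive. Then the drawing is a dissection of a trapezoid whose parallel sides are in the ratio $\alpha:\beta$.
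\end{lem}

\begin{proof}
All $h_j$ and $L_j$ are positive. Let $\Omega_j$ be the union of the triangles $\pp_j\rr_j\sv_j$ and $\pp_j\qq_j\rr_j$, which lie on opposite sides of the horizontal axis. By the last assertion of Lemma \ref{lem:areas}, $\Omega_0$ is a trapezoid of the required ratio.

Positivity of the areas in the left column gives $L_j<L_{j-1}$. Removing those four triangles from $\Omega_{j-1}$ therefore leaves the two triangles $\pp_j\rr_j\sv_{j-1}$ and $\pp_j\qq_{j-1}\rr_j$. The point $\sv_j$ forms a positively oriented triangle with each side of the first of these, so it lies in its interior. In the same way $\qq_j$ lies in the interior of the second. Thus layer $j$ and $\Omega_j$ together fill $\Omega_{j-1}$ without overlap. The vertices of $\Omega_J$ lie on the four coordinate half-axes, so $\Omega_J$ is dissected by the two core triangles.
\end{proof}

\section{Solving the closing equation}\label{sec:closing}

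Fix $n\in\Z^k_{>0}$ and a monic form $F$. Consider the linear form
\[
U=\frac1D\sum_{i=1}^k n_iX_i.
\]
Let $Z_1,\dots,Z_{2k}$ be the list $X_1,\dots,X_k,2X_1,\dots,2X_k$, and put
\[
\mathcal V=\{U,\ U+Z_1,\ \dots,\ U+Z_{2k}\},\qquad y_s=\frac{U+Z_s}{U}.
\]
Call $a\in\C^k$ a \emph{solution} if $F(U(a),a)=0$ and no form in $\mathcal V$ vanishes at $a$. The second condition is automatic when the $a_i$ are positive.

We will choose the layers so that $1/h_j$ is a constant times a monomial in the $y_s$. The weight of the $j$th slide in \eqref{eq:closing} is then a constant times a product of two consecutive monomials. The next lemma says that such weights are enough.

\begin{lem}[Walk lemma]\label{lem:walk}
There are $J\ge1$, integer linear forms $\lambda_1,\dots,\lambda_J$, and forms $P_j,Q_j\in\mathcal V$ for $1\le j\le J$ with the following property. If $W_0=1$ and $W_j=W_{j-1}P_j/Q_j$, then
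\begin{equation}\label{eq:walk}
U=\sum_{j=1}^J\lambda_jW_{j-1}W_j
\end{equation}
at every solution.
\end{lem}

\begin{proof}
Put $x_i=X_i/U$, so that $y_1,\dots,y_{2k}$ are the quantities $1+x_i$ and $1+2x_i$. At a solution we have $F(1,x)=0$, and $F(1,x)$ has constant term $1$. Lemma \ref{lem:squares} in the appendix therefore gives integer polynomials $G_s$, depending only on $F$, such that
\[
1=\sum_{s=1}^{2k}(y_s^2-1)\,G_s(y_1^2,\dots,y_{2k}^2)
\]
at every solution. Multiply by $U$ and use $U(y_s-1)=Z_s$ to get
\[
U=\sum_{s=1}^{2k}Z_s\,(y_s+1)\,G_s(y_1^2,\dots,y_{2k}^2).
\]
The right side is a finite sum of terms $\lambda\cdot W\cdot W$ and $\lambda\cdot W\cdot Wy_s$, where $\lambda$ is an integer linear form and $W$ is a monomial in $y_1,\dots,y_{2k}$.

Now take a walk $W_0=1,W_1,\dots,W_J$ through the monomials. At each step we either stay put or multiply or divide by one $y_s$, so each ratio $W_j/W_{j-1}$ has the form $P_j/Q_j$ with $P_j,Q_j\in\mathcal V$. Such steps connect any two monomials. We can therefore arrange that every pair $(W,W)$ or $(W,Wy_s)$ occurring in the sum is a step $(W_{j-1},W_j)$ of the walk. Assign the total coefficient of each pair to one such step, and put $\lambda_j=0$ at all other steps.
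\end{proof}

\begin{thm}[Realization]\label{thm:realization}
Given $\alpha,\beta,n$ and $F$, there are a nest $N_J$, a positive integer $c\equiv1\pmod D$, and a linear form $\ell_\Delta$ with positive integer coefficients for each triangle $\Delta$ of $N_J$, such that the following hold.
\begin{enumerate}
\item $\sum_\Delta\ell_\Delta=c\sum_i n_iX_i$.
\item For every solution $a\in\C^k$ there is a drawing of $N_J$ in which each $\Delta$ has area $\ell_\Delta(a)$ and $\beta(\rr_0-\sv_0)=\alpha(\qq_0-\pp_0)$.
\item If the $a_i$ are positive real numbers, this drawing is a dissection of a trapezoid of ratio $\alpha:\beta$. In particular, that trapezoid realizes $(cn;a)$.
\end{enumerate}
\end{thm}

The nest, the integer $c$ and the forms $\ell_\Delta$ do not depend on the solution $a$. This uniformity is used in Sections \ref{sec:group} and \ref{sec:relations}.

\begin{proof}
Take the data from Lemma \ref{lem:walk}, and put $Q_0=U$. Let $K\equiv1\pmod D$ be a positive integer. Then $(K-1)U$ is an integer linear form, and hence so is $KP-Q$ for all $P,Q\in\mathcal V$. Since every $n_i$ is positive, we can choose $K$ so large that all the forms $KP-Q$ have positive coefficients. Define linear forms
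\[
v_j=K^{2J-2j}Q_j,\qquad w_j=K^{2J-2j+1}P_j,\qquad \mu_j=K^{2J-2j+1}\lambda_j .
\]
Then
\[
v_{j-1}-w_j=K^{2J-2j+1}(KQ_{j-1}-P_j),\qquad w_j-v_j=K^{2J-2j}(KP_j-Q_j)
\]
and $Dv_J=DQ_J$ all have positive integer coefficients, and the $\mu_j$ have integer coefficients.

Let the $\ell_\Delta$ be the expressions listed in Lemma \ref{lem:areas}. They are integer linear forms, and their coefficients are all positive once $m$ is large. Fix such an $m$. Their sum is $D(Dm+1)K^{2J}U$, so (1) holds with $c=(Dm+1)K^{2J}$.

Now evaluate everything at a solution $a$. The $v_j$ and $w_j$ are nonzero, and
\[
h_j=\prod_{i\le j}\frac{Q_i}{KP_i}=\frac1{K^jW_j}.
\]
Therefore, by \eqref{eq:walk},
\[
\sum_{j=1}^J\frac{\mu_j}{h_{j-1}h_j}
=\sum_{j=1}^JK^{2J-2j+1}K^{2j-1}\lambda_jW_{j-1}W_j
=K^{2J}U=v_0 .
\]
This is the closing equation, so Lemma \ref{lem:areas} gives (2). For positive $a$, Lemma \ref{lem:positive} shows that the drawing is a dissection. Cutting each triangle according to the coefficients of $\ell_\Delta$ and using (1), we obtain (3).
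\end{proof}

\begin{example}[One layer]
Take $\alpha=\beta=1$, $a=(1,\sqrt5)$ and $n=(1,1)$. Then $U(a)$ is the golden ratio and $U=X_1y_1$ at $a$, which is \eqref{eq:walk} for a walk with one step. The choices $K=3$ and $m=1$ already give positive areas. The ten triangles of $N_1$ have areas
\begin{gather*}
3\sqrt5,\quad 6\sqrt5,\quad 3\sqrt5,\quad 6\sqrt5,\quad
1+\sqrt5,\quad 11+2\sqrt5,\quad 4+\sqrt5,\quad 8+2\sqrt5,\\
1+\sqrt5,\quad 2+2\sqrt5 .
\end{gather*}
They yield a dissection of a square into $27$ triangles of area $1$ and $27$ of area $\sqrt5$.
\end{example}

\part{The converse theorems}

Theorem \ref{thm:realization} produces one dissection in each congruence class allowed by the obstruction. We first fill out these classes to prove Main Theorem \ref{main:square}. We then use the uniformity of the construction to treat groups and area relations, and we finish with cubes.

\section{Squares and trapezoids}

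\begin{thm}[See Main Theorems \ref{main:square} and \ref{main:cube}]\label{thm:trapezoid}
Let $P$ be a trapezoid of ratio $\alpha:\beta$, let $D=\alpha+\beta$, and let $a\in\R^k_{>0}$. There is an $N$ such that, whenever all $n_i\ge N$, the trapezoid $P$ realizes $(n;a)$ if and only if $(n\cdot a)/D$ is integral over $a$.
\end{thm}

\begin{proof}
Necessity is Theorem \ref{thm:obstruction}. For sufficiency, call a class in $(\Z/D)^k$ \emph{admissible} if $(n\cdot a)/D$ is integral over $a$ for the vectors $n$ in it. Applying Theorem \ref{thm:realization} to a positive vector in an admissible class gives a vector $n^*$ in the same class such that $P$ realizes $(n^*;a)$. Let $N$ be the largest coordinate of these finitely many vectors $n^*$.

We can increase any one multiplicity by $D$. To do so, extend the two parallel sides beyond one leg, by lengths in the ratio $\alpha:\beta$, so as to add area $Da_i$. The enlarged trapezoid has the same ratio. A diagonal cuts the new piece into triangles of areas $\alpha a_i$ and $\beta a_i$, and these can be cut into $D$ triangles of area $a_i$ in all. Repeating this step reaches every vector in an admissible class whose coordinates are at least $N$.
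\end{proof}

The case $\alpha=\beta=1$, together with Lemma \ref{lem:valuative}, proves Main Theorem \ref{main:square}. Taking $n=(1,\dots,1)$ in Theorem \ref{thm:realization} gives another way to state the converse.

\begin{cor}[Odd refinement]
Let $a_1,\dots,a_k$ be positive real numbers with sum $\sigma$. Then $\sigma/2$ is integral over $a$ if and only if, for some odd $c$, a square of area $\sigma$ has a dissection with $c$ triangles of area $a_i/c$ for each $i$.
\end{cor}

\section{Areas in a group}\label{sec:group}

To prove Main Theorem \ref{main:group} we cannot enlarge the square. Instead we build the nest in a small part of it. This requires a bound on the complexity of the integral equation that does not grow as the nest shrinks.

\begin{lem}[Bounded equations]\label{lem:bounded}
Let $M\subset\R$ be a subgroup, and suppose that $2u\in M$ and that $u$ is integral over a finite tuple of elements of $M$. There is a finite set $\Phi$ of integer polynomials without constant term having the following property. For every positive $u'\in u+M$ there are a polynomial $\phi\in\Phi$ and numbers $x_0,\dots,x_r$ in $(M/u')\cap(0,2]$ with $x_0=2$ and $\phi(x_0,\dots,x_r)=1$.
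\end{lem}

\begin{proof}
Here ``bounded'' means bounded independently of $u'$. The group $\Gamma=M/u'$ contains $2$, because $2u'\in M$. Fix a monic form $F$ and a tuple $a$ in $M$ with $F(u,a)=0$, and write $u=u'+a_0$. Then $u'$ is a root of the fixed monic form $F(Y+X_0,X)$ at the tuple $(a_0,a)$. Divide this equation by the leading power of $u'$, and absorb each integer coefficient into one factor of its term. This expresses $1$ as a sum of boundedly many products of elements of $\Gamma$, each with a bounded number of factors.

Every element of $\Gamma$ can be written as $x+2\nu$ with $x\in\Gamma\cap(0,2]$ and $\nu\in\Z$. Reduce the factors of a product of length $j\ge2$ in this way, one at a time. Each reduction changes the product by $2\nu$ times the other $j-1$ factors. This change is again a product of $j-1$ elements of $\Gamma$, since $2\nu$ can be absorbed into one of them. Working down from the longest products, we arrive at
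\[
1=x^*+(\text{a sum of boundedly many products of elements of }\Gamma\cap(0,2]),
\]
where $x^*\in\Gamma$ collects all the terms of length one. This equation shows that $x^*$ is bounded. Hence $x^*=x+\nu x_0$ with $x\in\Gamma\cap(0,2]$, $x_0=2$, and $\nu$ a bounded integer. Give each factor its own variable. The resulting polynomial $\phi$ has a bounded number of variables, bounded degree and bounded coefficients, so there are finitely many possibilities for it.
\end{proof}

\begin{thm}[See Main Theorem \ref{main:group}]\label{thm:group}
Let $M\subset\R$ be a subgroup. A square of area $\sigma$ has a dissection with all areas in $M$ if and only if $\sigma\in M$ and $\sigma/2$ is integral over a finite tuple of elements of $M$.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{thm:obstruction}. For sufficiency put $u=\sigma/2$. If $M=\Z b$ is cyclic, then $u/b$ is a rational algebraic integer. In this case $u\in M$ and a diagonal gives the dissection. So assume that $M$ is not cyclic, and hence is dense in $\R$.

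Take $\Phi$ from Lemma \ref{lem:bounded}. To each $\phi\in\Phi$, with variables $x_0,\dots,x_r$ and degree $e$, associate the monic forms
\[
F_0(Y,X)=Y^e\bigl(1-\phi(X/Y)\bigr),\qquad F(Y,X)=F_0(Y-X_1-\dots-X_r,\,X),
\]
where $X=(X_0,\dots,X_r)$. Apply Theorem \ref{thm:realization} to $F$ with $\alpha=\beta=1$ and $n=(1,2,\dots,2)$, obtaining an odd integer $c_\phi$. Let $C$ be the largest of the numbers $(1+2r)c_\phi$ as $\phi$ ranges over $\Phi$.

By density there is a $u'\in u+M$ with $0<u'<u/C$. Take $\phi$ and $x_0,\dots,x_r$ as in the lemma, and put $b_i=x_iu'$. These are positive elements of $M$, with $b_0=2u'$. We have
\[
U(b)=u'+b_1+\dots+b_r,\qquad F(U(b),b)=F_0(u',b)=0 .
\]
So a square of area $2u''$, where $u''=c_\phi U(b)$, has a dissection with areas in $M$. Since $b_i\le2u'$, we have $u''\le Cu'<u$. Since $c_\phi$ is odd and $2U(b)\in M$, we also have $u''\equiv U(b)\equiv u\pmod M$.

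Map this dissection, preserving areas, onto a rectangular strip along one side of the given square. A diagonal cuts the remaining rectangle into two triangles of area $u-u''\in M$.
\end{proof}

\section{Which polynomials are area relations}\label{sec:relations}

We recall some facts from \cite{AP-spaces,AP-encyc}. Let $T$ be a simplicial complex homeomorphic to a disk with four boundary vertices, and consider the drawings of $T$ whose boundary is a parallelogram. Their area vectors are dense in a hypersurface. The irreducible homogeneous integer polynomial $p_T$ defining it is the \emph{area polynomial} of $T$.

The volume $\encyc_l$ consists of the irreducible factors of the polynomials obtained from the various $p_T$ by setting all but $l$ variables to zero. We always take entries to be primitive integer polynomials. Three results of \cite{AP-encyc} will be used:
\begin{itemize}
\item each $\encyc_l$ is finite;
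\item the areas in any dissection of a square into $l$ triangles satisfy an entry of $\encyc_l$;
\item replacing one variable of an entry by a sum of two new variables gives another entry.
\end{itemize}

\begin{defn}[$2$-monic polynomial]
A homogeneous $q\in\Z[X_1,\dots,X_k]$ of degree $e\ge1$ is \emph{$2$-monic} if $q=2^eF(\Sigma/2,X)$ for some monic form $F$, where $\Sigma=X_1+\dots+X_k$.
\end{defn}

These are the polynomials displayed in Main Theorem \ref{main:relations}.

\begin{lem}\label{lem:twomonic}
The class of $2$-monic polynomials is closed under setting some (but not all) variables to zero, under odd identification, and under passing to a nonconstant factor in $\Z[X]$.
\end{lem}

\begin{proof}
The first assertion is clear. An odd identification replaces $\Sigma/2$ by $\Sigma/2+\ell$ for an integer linear form $\ell$, and $F(Y+\ell,X)$ is still monic. This gives the second.

For the third, given $q$ homogeneous of degree $e$, put
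\[
\tilde q=2^{-e}\,q(2Y-X_2-\dots-X_k,\,X_2,\dots,X_k)\in\Z[\tfrac12][Y,X_2,\dots,X_k].
\]
The coefficient of $Y^e$ in $\tilde q$ is the integer $\kappa=q(1,0,\dots,0)$. We claim that $q$ is $2$-monic if and only if $\tilde q$ has integer coefficients and $\kappa$ is odd. One direction follows by substitution. For the other, write $\tilde q=\kappa Y^e+\sum_j f_jY^{e-j}$ with $f_j\in\Z[X_2,\dots,X_k]$. Then $q=\kappa\Sigma^e+\sum_j2^jf_j\Sigma^{e-j}$, and we can absorb $(\kappa-1)\Sigma^e$ into the term with $j=1$.

Now suppose that $q=q_1q_2$ is $2$-monic. Both $q_i(1,0,\dots,0)$ are odd, so the least $2$-adic valuation of a coefficient of $\tilde q_i$ is at most $0$. By Gauss's lemma these two least valuations add up to that of $\tilde q$, which is $0$. Hence both are $0$, and each nonconstant $q_i$ is $2$-monic.
\end{proof}

The next lemma is essentially the deformation-invariant integrality theorem of \cite{AP-integral}. We include the short deduction.

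\begin{lem}\label{lem:entries}
Every entry of $\encyc$ is $2$-monic.
\end{lem}

\begin{proof}
By Lemma \ref{lem:twomonic} it is enough to treat $p_T$. The complex $T$ has a real drawing that dissects a square \cite{floater}. Nearby real drawings with parallelogram boundary are also dissections, so there is one whose free coordinates are algebraically independent over $\Q$. By Theorem \ref{thm:obstruction} its areas satisfy a $2$-monic polynomial. By algebraic independence, this polynomial vanishes on the areas of every drawing with parallelogram boundary. So it is divisible by $p_T$, and Lemma \ref{lem:twomonic} applies again.
\end{proof}

\begin{thm}[See Main Theorem \ref{main:relations}]\label{thm:relations}
An irreducible homogeneous $q\in\Z[X_1,\dots,X_k]$ of positive degree divides an odd identification of an entry of $\encyc$ if and only if it is $2$-monic.
\end{thm}

\begin{proof}
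Necessity follows from the two lemmas. Suppose conversely that $q$ is $2$-monic, of degree $e$. If $k=1$, then $q=\pm X_1$ is itself an entry, so assume $k\ge2$.

Take $\alpha=\beta=1$. Choose positive odd $n_1,\dots,n_k$ so that no form in $\mathcal V$ is a scalar multiple of $q$. This is possible because it excludes at most finitely many lines of vectors $n$. Since $U-\Sigma/2$ is an integer linear form, $q=2^eF(U,X)$ for some monic form $F$. Apply Theorem \ref{thm:realization}, put $T=N_J$, and let $H\in\Z[X]$ be the result of substituting $\ell_\Delta$ for the variable of each triangle $\Delta$ in $p_T$.

By part (2) of that theorem, $H$ vanishes at every complex zero of $q$ at which no form in $\mathcal V$ vanishes. By the Nullstellensatz, $q$ divides a power of $H\prod_{P\in\mathcal V}2P$. As $q$ is irreducible and divides none of the linear factors, $q$ divides $H$.

It remains to recognize $H$. Each $\ell_\Delta$ is a sum of variables, with repetitions. Starting from the entry $p_T$, replace the variable of each $\Delta$ by a sum of that many new variables. The result is an entry of $\encyc$, and $H$ is obtained from it by identifying variables. By part (1), $X_i$ is used $cn_i$ times, which is odd.
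\end{proof}

\begin{cor}[Universality]\label{cor:universal}
Every irreducible homogeneous polynomial over $\Q$ of positive degree, after an invertible rational linear change of variables and multiplication by a constant, divides an odd identification of an entry of $\encyc$.
\end{cor}

\begin{proof}
Let the degree be $e$. Choose coordinates $Y,X_2,\dots,X_k$ in which $Y^e$ has nonzero coefficient, and divide by that coefficient. Multiplying $X_2,\dots,X_k$ by a common denominator then gives an irreducible monic form $F$. The polynomial $2^eF(\Sigma/2,X_2,\dots,X_k)$ is $2$-monic and irreducible over $\Q$. It is primitive because $X_1^e$ has coefficient $1$.
\end{proof}

\begin{cor}\label{cor:question}
Let $a$ and $N$ be as in Main Theorem \ref{main:square}. Form an $l$-tuple by repeating each $a_i$ at least $N$ times. This tuple lists the areas of a dissection of a square if and only if it satisfies an entry of $\encyc_l$.
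\end{cor}

\begin{proof}
One direction is the result of \cite{AP-encyc} recalled above. If the tuple satisfies an entry, then half its sum is integral over $a$ by Lemma \ref{lem:entries}, and Main Theorem \ref{main:square} applies.
\end{proof}

\begin{remark}
The threshold $N$ in Main Theorem \ref{main:square} cannot be chosen independently of $a$. Fix odd $n_1,n_2$. Every odd identification of an entry is $2$-monic, and so is nonzero. Since $\encyc_{n_1+n_2}$ is finite, the square realizes $((n_1,n_2);(1,t))$ for only finitely many $t$. But infinitely many $t$ satisfy the integrality condition, by Example \ref{ex:integers}.
\end{remark}

\section{Cubes}

We pass from trapezoids to prisms, and from prisms to cubes. A \emph{$d$-prism} is the product of a $(d-1)$-simplex with an interval. It can be cut into $d$ simplices of equal volume.

\begin{lem}[Prisms]\label{lem:prism}
Let $d\ge2$ and $a\in\R^k_{>0}$. If all $n_i$ are sufficiently large and $(n\cdot a)/d$ is integral over $a$, then a $d$-prism realizes $(n;a)$.
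\end{lem}

\begin{proof}
By \eqref{eq:shift} and Theorem \ref{thm:trapezoid}, there is a vector $n'\equiv-n\pmod d$ such that the trapezoid of ratio $1:(d-1)$ realizes $(n';a)$. We choose $n'$ to depend only on the class of $n$ modulo $d$, so we may assume that $n_i\ge(d-1)n_i'$ for all $i$. Put $\delta=(n'\cdot a)/(n\cdot a)$.

Take the prism $S\times[0,1]$ of volume $n\cdot a$, where $S$ has vertices $z_1,\dots,z_d$. We sweep it out with graphs of affine functions on $S$, starting from the zero function. For $j=2,\dots,d$ in turn, raise the value at $z_1$ by $\delta$ and the value at $z_j$ by $(d-1)\delta$.

The region swept at step $j$ has volume $\delta\,(n\cdot a)=n'\cdot a$. It is the join of a trapezoid of ratio $1:(d-1)$, lying over the edge $z_1z_j$, with the $d-2$ vertices of the graph that did not move. Joining each triangle of a dissection of the trapezoid with those vertices multiplies all areas by the same constant. So this region realizes $(n';a)$.

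After the last step the function is the constant $(d-1)\delta\le1$. What remains, if anything, is a prism of volume $(n-(d-1)n')\cdot a$. The vector $n-(d-1)n'$ is nonnegative and divisible by $d$, so we finish by cutting this prism into $d$ simplices of equal volume and subdividing each.
\end{proof}

\begin{thm}[See Main Theorem \ref{main:cube}]\label{thm:cube}
Let $d\ge1$ and $a\in\R^k_{>0}$. If all $n_i$ are sufficiently large, then the $d$-cube realizes $(n;a)$ if and only if $(n\cdot a)/d!$ is integral over $a$.
\end{thm}

\begin{proof}
Necessity is Theorem \ref{thm:obstruction}. We prove sufficiency by induction on $d$, for all tuples $a$ at once. The case $d=1$ is trivial.

A box of volume $d!\,a_i$ can be cut into $d!$ simplices of volume $a_i$. Attaching such a box increases one multiplicity by $d!$. So, as in Theorem \ref{thm:trapezoid}, it is enough to realize one vector in each class modulo $d!$ that satisfies the integrality condition.

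Choose $n$ in such a class, large enough for Lemma \ref{lem:prism}, and put
\[
u=\frac{n\cdot a}{d!},\qquad b_0=n\cdot a,\qquad b_i=b_0+d\,a_i\quad(1\le i\le k).
\]
By \eqref{eq:shift}, each $b_i/d$ is integral over $a$. Hence a $d$-prism of volume $b_0$ realizes $(n;a)$. Likewise one of volume $b_i$ realizes the vector obtained from $n$ by adding $d$ to its $i$th coordinate.

Since $u$ is integral over $a$, the number $b_0/(d-1)!=du$ is integral over $(da_1,\dots,da_k)$. As $da_i=b_i-b_0$, it is integral over $b=(b_0,\dots,b_k)$. Choose large integers $m_0\equiv1$ and $m_1,\dots,m_k\equiv0\pmod{d!}$. By \eqref{eq:shift}, $(m\cdot b)/(d-1)!$ is integral over $b$. By induction, the $(d-1)$-cube realizes $(m;b)$.

Take the product of this dissection with a unit interval, and dissect each of the resulting prisms as above. We obtain a dissection of a $d$-dimensional box in which the volume $a_i$ occurs
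\[
(m_0+\dots+m_k)\,n_i+d\,m_i\equiv n_i\pmod{d!}
\]
times, as required.
\end{proof}

\section{Epilogue: short lists}

Our results leave open what happens when some areas are used only a few times. In particular, they do not settle \cite[Question 1]{AP-encyc} for arbitrary tuples. New obstructions appear in that range. For example, each area in a dissection of a square is integral over the ring generated by the others \cite{AP-integral}, a condition that is empty when every area is repeated.

\begin{question}
Suppose that the multiplicities of some areas are held fixed while the others grow. Is there still a criterion in terms of integrality?
\end{question}

Given the monic form $F$, our construction is effective, but the number of triangles it uses is exponential in the length of the walk in Lemma \ref{lem:walk}.

\begin{question}
How does the least possible threshold $N$ grow with the degree and the height of an integral equation for $\sigma/2$?
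\end{question}

\part*{Appendix: Squares are enough}

Here is the algebraic fact used in the proof of the walk lemma.

\begin{lem}\label{lem:squares}
Let $\psi\in\Z[x_1,\dots,x_k]$ have constant term $1$. Put $y_i=1+x_i$ and $y_{k+i}=1+2x_i$ for $1\le i\le k$. There are integer polynomials $G_1,\dots,G_{2k}$ such that
\[
\sum_{s=1}^{2k}(y_s^2-1)\,G_s(y_1^2,\dots,y_{2k}^2)\equiv1\pmod\psi .
\]
\end{lem}

\begin{proof}
Let $R=\Z[x_1,\dots,x_k]/(\psi)$, and let $S$ be the subring generated by the $y_s^2$. We must show that the elements $y_s^2-1$ generate the unit ideal of $S$. If they do not, they lie in a prime ideal of $S$. The ring $R$ is generated by the $y_s$, so it is integral over $S$. By the lying-over theorem \cite[Theorem 5.10]{AM}, the elements $y_s^2-1$ then lie in a prime ideal $\mathfrak P$ of $R$.

In the domain $R/\mathfrak P$ we have, for each $i$,
\[
x_i^2+2x_i=0\qquad\text{and}\qquad 4x_i^2+4x_i=0 .
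\]
Subtracting the second equation from four times the first gives $4x_i=0$. If the characteristic is not $2$, then $x_i=0$. If it is $2$, then the first equation gives $x_i=0$. In either case $\psi$ maps to its constant term $1$. This is a contradiction, since $\psi=0$ in $R$.
\end{proof}

\end{document}
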